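# PATHWISE UNIQUENESS FOR A STOCHASTIC DIFFERENTIAL EQUATION THAT DEGENERATES ON AN ARBITRARY CURVE

Claude

*Autonomous unpublished manuscript*

Let $\alpha\in(0,1/2)$. We prove pathwise uniqueness and strong existence for
$$dX_t=a(t,X_t)\,|X_t-g(t)|^\alpha\,dW_t+b(t,X_t)\,dt$$
among solutions that spend no time on the graph of $g$. The curve $g$ is any Borel function with $|g|^{2\alpha}$ locally integrable, $b$ is bounded and measurable, and $a$ is bounded, uniformly positive and $1/2$-Hölder in space. The case $a=1$, $b=g=0$ is a theorem of Bass, Burdzy and Chen. If $g$ is rough, for instance a fractional Brownian path of any Hurst index, then uniqueness holds among all solutions.

## 1. Introduction

This paper concerns time-dependent versions of Girsanov's equation [11],
$$dX_t=|X_t|^\alpha\,dW_t,\qquad 0<\alpha<1/2.\tag{1.1}$$
Uniqueness fails for (1.1) because a solution may pause at $0$. Bass, Burdzy and Chen [4, Theorem 1.2] proved that, for every starting point, pathwise uniqueness holds among solutions that spend zero time at $0$, and that there is a strong solution of this kind. We show that the zero of the coefficient may move in an arbitrary way, and that a rough motion makes the restriction on the solutions unnecessary.

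Our equation is
$$X_t=x_0+\int_0^t\sigma(s,X_s)\,dW_s+\int_0^t b(s,X_s)\,ds,\qquad \sigma(t,x)=a(t,x)|x-g(t)|^\alpha.\tag{1.2}$$
The functions $a,b,g$ are Borel, and for some $K\ge1$ and all $t,x,y$,
$$K^{-1}\le a\le K,\quad |a(t,x)-a(t,y)|\le K|x-y|^{1/2},\quad |b|\le K,\quad \int_0^t|g(s)|^{2\alpha}ds<\infty.\tag{1.3}$$
The condition on $g$ is necessary for the stochastic integral to exist.

**Definition 1.1.** (i) A *solution* of (1.2) is a continuous adapted process satisfying (1.2) on a filtered probability space on which $W$ is a Brownian motion. It is *strong* if it is adapted to the augmented filtration of $W$.

(ii) A solution is *non-sticky* if $\int_0^\infty\mathbf 1_{\{X_t=g(t)\}}dt=0$ a.s., and *sticky* otherwise.

(iii) *Pathwise uniqueness* holds in a class of solutions if any two members with the same $x_0$ and the same $W$ are indistinguishable. Their filtrations may differ.

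Here is the main result.

**Theorem 1.2.** *Let $\alpha\in(0,1/2)$ and $x_0\in\mathbb R$, and assume (1.3). Then (1.2) has a strong non-sticky solution, and pathwise uniqueness holds among non-sticky solutions.*

Work following [4] has treated sticky points [3, 9], other singular equations [1], the Stratonovich form of (1.1) [17], its Euler scheme [21], and uniqueness in law in higher dimensions [14]. In all of these the singular set is fixed in time. The criteria of Yamada and Watanabe [22] and Zvonkin [23] allow time dependence but need more spatial regularity than $\sigma$ has. The criterion of Champagnat and Jabin [7] allows rough, degenerate, time-dependent coefficients. Here it would require $\mathbb E\int_0^T|X_t-g(t)|^{2\alpha-1}dt<\infty$, and this integral diverges logarithmically already for (1.1).

The proof in [4] uses excursions from $0$, which are unavailable when $g$ is merely measurable. Our starting point is that $|x-g(t)|^{-2\alpha}$ is, for each $t$, the Green function of a symmetric stable process of index $1-2\alpha$. This gives an energy estimate for the density of $X_t$ that requires no regularity of $g$. The estimate implies that, at almost every time at which two solutions could separate, the curve looks constant along a sequence of small scales. On those scales we apply the theorem of [4].

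Our second result concerns the side condition.

**Theorem 1.3.** *Let $\alpha\in(0,1/2)$ and $x_0\in\mathbb R$, and assume (1.3).*

(a) *Suppose that for almost every $s$,*
$$\limsup_{\tau\downarrow0}\ \tau^{-1-2\alpha}\int_s^{s+\tau}|g(t)-g(s)|^{2\alpha}dt=\infty.\tag{1.4}$$
*Then every solution is non-sticky. Hence pathwise uniqueness holds among all solutions of (1.2), and the solution is strong.*

(b) *If $g$ has bounded variation on some nondegenerate interval, then a sticky solution exists. Hence uniqueness in law fails among all solutions.*

Taking $g=-h$ and $Y=X+h$ gives Girsanov's equation with a forcing term,
$$Y_t=x_0+h(t)+\int_0^t|Y_s|^\alpha\,dW_s.\tag{1.5}$$
By Theorem 1.2, for every locally bounded Borel $h$ it has exactly one solution that spends zero time at $0$.

**Corollary 1.4.** *Fix $\alpha\in(0,1/2)$. Consider a Lévy process, or a continuous centered Gaussian process with stationary increments, started at $0$. If its paths have unbounded variation, then for almost every path $h$ and every $x_0$, equation (1.5) has a strong solution that is pathwise unique among all solutions. If its paths have locally bounded variation, then uniqueness fails for almost every $h$ and every $x_0$.*

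This includes fractional Brownian motion of every Hurst index in $(0,1)$. Prokaj [18] showed that an independent Brownian perturbation restores pathwise uniqueness in Tanaka's equation. Bechtold and Hofmanová [5] used fractional forcing of small Hurst index to obtain weak existence for singular Itô equations. Galeati and Harang [10] obtained uniqueness when the multiplicative noise is itself fractional, with index greater than $1/2$.

**Remark 1.5.** Three hypotheses of Theorem 1.2 cannot be dropped.

(1) Let $\alpha\in[1/2,1]$. The solutions of $dU=|U|^\alpha dW\pm dt$ started at $0$ have opposite signs and spend no time at $0$. Both solve (1.2) with $a=1$, $g=0$ and $b(x)=\operatorname{sgn}x$.

(2) Barlow's examples [2], placed in an interval away from the curve, show that the Hölder exponent $1/2$ of $a$ cannot be lowered.

(3) The curve cannot be an arbitrary continuous process adapted to $W$. Let $Z$ be the non-sticky solution of (1.1) started at $0$. For small $c>0$, the equation $\mu^\alpha-\mu=c$ has two positive roots. For each root, $\mu^\alpha Z$ is a non-sticky solution of $dX=|X-cZ|^\alpha dW$.

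We leave two questions open.

**Problem 1.** The two cases of Theorem 1.3 are not exhaustive. Exactly which curves admit sticky solutions?

**Problem 2.** Does Theorem 1.2 hold for a coefficient with several zeros that are allowed to collide?

Section 2 collects preliminary estimates. Section 3 contains the energy estimate and the flattening of the curve. Theorem 1.2 is proved in Section 4, and Theorem 1.3 and its corollary in Section 5.

## 2. Preliminaries

Put
$$\beta=1-2\alpha\in(0,1).$$
Unless stated otherwise, $C$ and $c$ are positive constants depending only on $\alpha$, $K$, and bounds for the time horizon $T$, $|x_0|$ and $\int_0^T|g|^{2\alpha}$. We often omit the time variable. Since $\sigma^2\le K^2(1+x^2+|g|^{2\alpha})$, every solution satisfies
$$\mathbb E\sup_{t\le T}X_t^2+\mathbb E\int_0^T\sigma(t,X_t)^2dt\le C.\tag{2.1}$$

For a bounded even probability density $\rho$, define $\Psi_\rho$ by $\Psi_\rho''=2\rho$ and $\Psi_\rho(0)=\Psi_\rho'(0)=0$. Then $|\Psi_\rho'|\le1$. Let $X,\tilde X$ be independent solutions, realized on a product space, with marginal laws $\mu_t,\tilde\mu_t$. Itô's formula gives
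$$\begin{aligned}\mathbb E\Psi_\rho(X_T-\tilde X_T)={}&\int_0^T\Big[\int\sigma^2(\rho*\tilde\mu_t)\,d\mu_t+\int\sigma^2(\rho*\mu_t)\,d\tilde\mu_t\Big]dt\\&+\mathbb E\int_0^T\Psi_\rho'(X_t-\tilde X_t)\big(b(X_t)-b(\tilde X_t)\big)dt.\end{aligned}\tag{2.2}$$

The first lemma is a one-dimensional form of Krylov's estimate [13].

**Lemma 2.1.** *Let $X$ be any solution. For almost every $t$, the restriction of $\mu_t$ to $\mathbb R\setminus\{g(t)\}$ has a density $p_t$, and $f_t=\sigma(t,\cdot)p_t$ satisfies*
$$\int_0^T\|f_t\|_2^2\,dt\le\mathbb E|X_T-x_0|+KT.\tag{2.3}$$
*For a Borel set $A\subset[0,T]\times\mathbb R$ with sections $A_t$,*
$$\mathbb E\int_0^T\mathbf 1_A(t,X_t)\mathbf 1_{\{\sigma(t,X_t)>0\}}dt\le C(\alpha,K)\Big(\int_0^T\|f_t\|_2^2dt\Big)^{1/2}\Big(\int_0^T|A_t|^\beta dt\Big)^{1/2}.\tag{2.4}$$
*The same holds, with no excluded point, for $\sigma=a(|x-g|+\varepsilon)^\alpha$ with $\varepsilon>0$.*

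*Proof.* In (2.2), take $\tilde X$ to be a copy of $X$ and $\rho=\rho_\delta=(2\delta)^{-1}\mathbf 1_{[-\delta,\delta]}$. Then $\int_0^T\int\sigma^2(\rho_\delta*\mu_t)\,d\mu_t\,dt$ is at most the right side of (2.3). As $\delta\to0$, the function $\rho_\delta*\mu_t$ tends to infinity almost everywhere for the singular part of $\mu_t$. It tends Lebesgue almost everywhere to the density of the absolutely continuous part. Fatou's lemma gives the density and (2.3). Finally, $\int_{A_t}\sigma^{-2}\le C(\alpha,K)|A_t|^\beta$, so (2.4) follows from Cauchy–Schwarz. $\square$

**Lemma 2.2.** *Let $(a_n,b_n,g_n)$ and $(a,b,g)$ satisfy (1.3) with the same $K$. Suppose that $a_n\to a$ and $b_n\to b$ locally in measure, $|g_n-g|^{2\alpha}\to0$ in $L^1_{\rm loc}$, $x_n\to x_0$, and $0\le\varepsilon_n\to0$. Let $(X^n,W^n)$ solve the equation with starting point $x_n$, drift $b_n$ and diffusion coefficient $\sigma_n=a_n(|x-g_n|+\varepsilon_n)^\alpha$. Assume that one of the following holds for all $n$:*

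(i) *$\sigma_n(t,X^n_t)>0$ for almost every $(t,\omega)$;*

(ii) *$\varepsilon_n=0$ and $b_n(t,g_n(t))=b(t,g(t))=0$ for all $t$.*

*Then $(X^n,W^n)$ is tight and every limit point solves (1.2). In case (i) the limit is non-sticky. The statement also applies jointly to two such sequences driven by the same $W^n$, and on a finite time interval.*

*Proof.* The bound on $\sigma_n^2$, estimate (2.1) and the local uniform integrability of $|g_n|^{2\alpha}$ make the brackets $\langle X^n\rangle$ tight as continuous processes. Hence $X^n$ is tight. By Skorokhod representation, assume along a subsequence that $(X^n,W^n)\to(X,W)$ locally uniformly a.s. The limit $W$ is a Brownian motion for the filtration generated by all the limit processes.

Along a further subsequence, for almost every $t$ we have $g_n(t)\to g(t)$ and, by equicontinuity, $a_n(t,\cdot)\to a(t,\cdot)$ locally uniformly. Thus $\int_0^T|\sigma_n(X^n_t)-\sigma(X_t)|^2dt\to0$ a.s., and the stochastic integrals converge in probability.

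In $[0,T]\times\Omega$, let $G_n=\{\sigma_n(t,X_t^n)>0\}$ and $G=\{X_t\ne g(t)\}$. Almost every point of $G$ eventually belongs to $G_n$. On $G_n\setminus G$, either $|X^n-g_n|\le\delta$ or $|(X^n-g_n)-(X-g)|>\delta$. By (2.4), this set has measure at most $C\delta^{\beta/2}+o(1)$. Hence $\mathbf 1_{G_n}\to\mathbf 1_G$ in measure. In case (i), it follows that $X$ is non-sticky.

In both cases the drifts equal $b_n(X^n)\mathbf 1_{G_n}$ and $b(X)\mathbf 1_G$ almost everywhere. By (2.4), the set $G_n\cap\{(t,X^n_t)\in A\}$ has measure at most $C|A|^{\beta/2}$. Fatou's lemma gives the same bound for $G$ and $X$ when $A$ is open. Convergence in measure and Lusin's theorem therefore let us replace $b_n$ and $b$ by one bounded continuous function, with arbitrarily small error for large $n$. So the drift integrals converge. $\square$

In particular, non-sticky solutions exist: mollify $a$ and $b$ in space, truncate $g$, and take $\varepsilon_n=1/n$. These approximating equations have locally Lipschitz coefficients of linear growth.

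Next we use an $H^{-1}$ argument in the spirit of Brezis and Crandall [6].

**Lemma 2.3.** *Non-sticky solutions with the same starting point have the same one-dimensional distributions.*

*Proof.* Realize the solutions independently, with densities $p_t,\tilde p_t$. Since $2\alpha<1$, the Hardy–Littlewood maximal operator is bounded on $L^2(|x|^{2\alpha}dx)$ [16]. It is therefore bounded on $L^2(\sigma(t,x)^2dx)$, uniformly in $t$. By (2.3) and dominated convergence, we may take $\rho=\rho_\delta$ in (2.2) and let $\delta\to0$:
$$\mathbb E|X_T-\tilde X_T|=2\int_0^T\!\!\int\sigma^2p_t\tilde p_t\,dx\,dt+\mathbb E\int_0^T\operatorname{sgn}(X_t-\tilde X_t)\big(b(X_t)-b(\tilde X_t)\big)dt.\tag{2.5}$$

Let $w_t$ be the difference of the two distribution functions. With $X',\tilde X'$ denoting further independent copies,
$$2\|w_T\|_2^2=2\mathbb E|X_T-\tilde X_T|-\mathbb E|X_T-X_T'|-\mathbb E|\tilde X_T-\tilde X_T'|.$$
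Apply (2.5) to each term, and note that $w_t'=p_t-\tilde p_t$. This gives
$$\|w_T\|_2^2=-\int_0^T\!\!\int\big(\sigma^2w'^2+2bww'\big)\le\int_0^T\!\!\int\Big(-\tfrac12\sigma^2w'^2+2K^4|x-g|^{-2\alpha}w^2\Big).$$
On $I=[g-\delta,g+\delta]$,
$$\sup_Iw^2\le\delta^{-1}\|w\|_2^2+2\Big(\int_I|w'|\Big)^2\le\delta^{-1}\|w\|_2^2+C\delta^\beta\int\sigma^2w'^2.$$
Hence $\int|x-g|^{-2\alpha}w^2\le C\delta^{2\beta}\int\sigma^2w'^2+C_\delta\|w\|_2^2$. Choose $\delta$ small and apply Gronwall's inequality. $\square$

## 3. The flattening phenomenon

In this section $X$ is a non-sticky solution, and $p,f$ are as in Lemma 2.1. Put
$$m_t(x)=|x-g(t)|^{-2\alpha},\qquad v=p/m,\qquad u=av,\qquad q=a^2v=\sigma^2p.$$
Then $f^2=mu^2$. For $z>0$ define
$$N(z)=z^{-\beta}\int_0^T\!\!\int_{|x-g(t)|\le z}f_t^2\,dx\,dt,\qquad \mathcal E(z)=\int_0^T\!\!\iint\frac{m_t(x)(u_t(x)-u_t(y))^2}{(z+|x-y|)^{1+\beta}}\,dx\,dy\,dt.$$

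**Lemma 3.1.** *We have $\sup_{z>0}\,(N(z)+\mathcal E(z))\le C$.*

Identity (3.2) in the proof is a ground state representation. Chen and Siedentop [8] used such a representation to prove positivity of the symmetrized product of a fractional Laplacian and a power weight.

*Proof.* Let $\pi_z$ be the density at time $z^\beta$ of the symmetric $\beta$-stable process. We use the standard facts
$$\pi_z(x)=z^{-1}\pi_1(x/z),\qquad z^{-\beta}\pi_z(x)\asymp(z+|x|)^{-1-\beta},\qquad |x|^{-2\alpha}=c_\beta\int_0^\infty\pi_{s^{1/\beta}}(x)\,ds.$$
Set $I_z(t)=\int q_t\,(p_t-\pi_z*p_t)\,dx$.

*Step 1: an upper bound.* Let $\Phi_z(x)=\frac12z^{-\beta}(|x|-\Psi_{\pi_z}(x))$. Then
$$|\Phi_z'(x)|=z^{-\beta}\int_{|x|}^\infty\pi_z\le C|x|^{-\beta},\qquad |\Phi_z(x)|\le C|x|^{1-\beta}.$$
Subtract (2.2) from (2.5), taking for $\tilde X$ an independent copy $X'$ of $X$. We obtain
$$z^{-\beta}\int_0^TI_z\,dt\le C\,\mathbb E|X_T-X'_T|^{1-\beta}+C\int_0^T\mathbb E|X_t-X_t'|^{-\beta}dt.$$
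The symmetric kernel $|x|^{-\alpha}|x-y|^{-\beta}|y|^{-\alpha}$ is homogeneous of degree $-1$, and $\int|1-y|^{-\beta}|y|^{-\alpha-1/2}dy<\infty$. Schur's test with the function $|y|^{-1/2}$ shows that it is bounded on $L^2$. Since $p\le K|x-g|^{-\alpha}f$, we get $\mathbb E|X_t-X_t'|^{-\beta}\le C\|f_t\|_2^2$. Thus
$$z^{-\beta}\int_0^TI_z\,dt\le C.\tag{3.1}$$

*Step 2: a lower bound.* The semigroup property gives
$$(m-\pi_z*m)(x)=c_\beta\int_0^{z^\beta}\pi_{s^{1/\beta}}(x-g)\,ds\ge c\,m(x)\mathbf 1_{\{|x-g|\le z\}}.$$
For the inequality, restrict the integral to $s\le|x-g|^\beta$ and rescale. Substitute $p=mu/a$ and $q=au$ in $I_z$, and expand the square. This yields
$$I_z=\frac12\iint\pi_z(x-y)m(x)(u(x)-u(y))^2+\frac12\int(m-\pi_z*m)u^2-R_z,\tag{3.2}$$
where, after symmetrization,
$$R_z=\frac12\iint\pi_z(x-y)u(x)u(y)\big(a(y)-a(x)\big)\Big(\frac{m(x)}{a(x)}-\frac{m(y)}{a(y)}\Big).$$
For almost every $t$ these integrals converge absolutely, because $\pi_z*m\le m$ and $\int mu^2<\infty$. Together with (3.1), this gives
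$$N(z)+\mathcal E(z)\le C+Cz^{-\beta}\int_0^T|R_z|\,dt.\tag{3.3}$$

*Step 3: the remainder.* Fix $t$ and translate space so that $g(t)=0$. By symmetry it suffices to integrate over $|x|\le|y|$. There
$$\Big|\frac{m(x)}{a(x)}-\frac{m(y)}{a(y)}\Big|\le Cm(y)|a(x)-a(y)|+Cm(x)\frac{|x-y|}{|y|}.$$
Also $u(x)u(y)=|x|^\alpha|y|^\alpha f(x)f(y)$. The first term therefore contributes to $z^{-\beta}|R_z|$ at most
$$C\iint\frac{|x-y|\wedge1}{|x-y|^{1+\beta}}f(x)f(y)\le C\|f\|_2^2.$$

For the second term, use $|a(x)-a(y)|\le C|x-y|^{\beta/2}$ and $|x-y|\le2|y|$. Put $r_j=2^jz$. The kernel multiplying $f(x)f(y)$ is at most
$$C\,\frac{|y|^\alpha}{z+|y|}\,|x|^{-\alpha}|x-y|^{-\beta/2}\le C\sum_{j\ge0}r_j^{\alpha-1}|x|^{-\alpha}|x-y|^{-\beta/2}\mathbf 1_{\{|x|,|y|\le r_j\}}.$$
The squared $L^2(dx\,dy)$ norm of the $j$th summand is $Cr_j^{2\alpha-2}r_j^{\beta}r_j^{1-\beta}=Cr_j^{-\beta}$. Its contribution is thus at most $Cr_j^{-\beta/2}\int_{|x|\le r_j}f^2$. Integrating in time, we deduce from (3.3) that
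$$N(z)+\mathcal E(z)\le C+C\sum_{j\ge0}r_j^{\beta/2}N(r_j).\tag{3.4}$$

*Step 4: absorption.* By (2.3), $N(r)\le Cr^{-\beta}$, so $N^*(z)=\sup_{r\ge z}N(r)$ is finite. Choose $r_*>0$, independently of $z$, so small that the terms of (3.4) with $r_j\le r_*$ total at most $N^*(z)/2$. The remaining terms total at most $Cr_*^{-\beta/2}$. Hence
$$N(z)+\mathcal E(z)\le C+\tfrac12N^*(z).$$
Applying this at every $z'\ge z$ gives $N^*(z)\le2C$, and the lemma follows. $\square$

For $r>0$ and almost every $t$, define
$$F_r(t)=r^{-\beta}\,\mathbb P(|X_t-g(t)|\le r),$$
$$e_r(t)=r^\beta\|f_t\|_2^2+\iint_{|x-y|\le8r}m_t(x)\,\frac{(v_t(x)-v_t(y))^2+(q_t(x)-q_t(y))^2}{|x-y|^{1+\beta}}\,dx\,dy.$$

**Corollary 3.2.** *We have $\sup_{r>0}\int_0^TF_r^2\,dt\le C$ and $\lim_{r\to0}\int_0^Te_r\,dt=0$.*

*Proof.* Cauchy–Schwarz gives $\int_0^TF_r^2\le CN(r)$. The increments of $v=u/a$ and $q=au$ are bounded by $C|u(x)-u(y)|+Cu(x)|a(x)-a(y)|$. So the double integral in $e_r$, taken over all $x,y$, has time integral at most $C\sup_z\mathcal E(z)+C\int_0^T\|f_t\|_2^2dt<\infty$. Dominated convergence finishes the proof. $\square$

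The next lemma says that if the law has mass of order $r^\beta$ within distance $r$ of the curve, and little energy at that scale, then the curve is nearly constant for a time $r^{1+\beta}$.

**Lemma 3.3.** *Let $s$ be a time at which $X_s$ has density $p_s$. Let $r_n\to0$ and $\tau_n=r_n^{1+\beta}$. Suppose that*
$$F_{r_n}(s)\to\kappa\in(0,\infty),\qquad e_{r_n}(s)+\tau_n^{-1}\int_s^{s+\tau_n}e_{r_n}(t)\,dt\to0.\tag{3.5}$$
*Put $\gamma_n(t)=(g(s+\tau_nt)-g(s))/r_n$. Then*
$$\int_0^1|\gamma_n(t)|^{2\alpha}dt\to0,\tag{3.6}$$
$$\mathbb P\big(|X_t-g(s)|\le2r_n\text{ for some }t\in[s,s+\tau_n]\big)=O(r_n^\beta).\tag{3.7}$$

*Proof.* We mostly suppress $n$. Let $B=[-4,4]$, $D(t)=1+|\gamma(t)|$ and $e(t)=e_r(s+\tau t)$. Let $V_t(x)$ and $Q_t(x)$ be the values of $v$ and $q$ at $(s+\tau t,\,g(s)+rx)$. Let $\bar V_t,\bar Q_t$ be their Lebesgue averages over $B$. Put
$$\hat X_t=\frac{X_{s+\tau t}-g(s)}r,\qquad \nu_t(\theta)=r^{-\beta}\,\mathbb E\theta(\hat X_t).$$
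For $t=0$ and for almost every $t$, the measure $\nu_t$ has density $|x-\gamma(t)|^{-2\alpha}V_t(x)$.

The double integral in $e_r$ is invariant under this rescaling, because $2\alpha+1+\beta=2$. Jensen's inequality therefore gives
$$\int_B|x-\gamma|^{-2\alpha}\big[(V-\bar V)^2+(Q-\bar Q)^2\big]dx\le Ce.$$
We have $\int_B|x-\gamma|^{-2\alpha}\le CD^{-2\alpha}$ and $\int_B|x-\gamma|^{2\alpha}\le CD^{2\alpha}$. So, for bounded $\theta$ supported in $B$,
$$\Big|\nu_t(\theta)-\bar V_t\int\theta\,|x-\gamma|^{-2\alpha}\Big|\le C_\theta D^{-\alpha}e^{1/2},\qquad \int_B|Q-\bar Q|\le CD^\alpha e^{1/2}.\tag{3.8}$$
Taking $t=0$ and $\theta=\mathbf 1_{[-1,1]}$ shows that $\bar V_0\to\kappa'=\beta\kappa/2>0$.

Now let $\theta$ be smooth and supported in $B$. By Itô's formula, for almost every $t$,
$$\Big|\frac d{dt}\nu_t(\theta)\Big|\le\frac12\Big|\int\theta''(Q_t-\bar Q_t)\Big|+C_\theta\,\mathbb P(\hat X_t\in B)\le C_\theta D^\alpha e^{1/2}.$$
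Here we used $\int\theta''=0$ and $\mathbb P(\hat X_t\in B)\le Cr^{\beta/2}\|f_{s+\tau t}\|_2$. Let
$$t_n=\sup\Big\{t\le1:\int_0^t|\gamma_n|^{2\alpha}\le1\Big\}.$$
Then $\int_0^{t_n}D^{2\alpha}\le2$, while $\int_0^1e\to0$. Cauchy–Schwarz gives
$$\sup_{t\le t_n}\Big|\nu_t(\theta)-\kappa'\int\theta\,|x|^{-2\alpha}\Big|\to0.\tag{3.9}$$

Fix $\eta\in(0,1)$. Choose smooth probability densities $\theta_0,\theta_1$ supported in $[-\eta/2,\eta/2]$, with $\theta_0$ so concentrated near $0$ that $\theta=\theta_0-3\theta_1$ satisfies $\int\theta|x|^{-2\alpha}>0$. If $|\gamma|\ge\eta$, then $|x-\gamma|^{-2\alpha}$ varies by a factor of at most $3$ on this interval, so $\int\theta|x-\gamma|^{-2\alpha}\le0$.

Compare (3.8) with (3.9). For large $n$ and almost every $t\le t_n$ with $|\gamma(t)|\ge\eta$,
$$c_{\eta,\kappa}\le\nu_t(\theta)\le C_\eta D(t)^{-\alpha}e(t)^{1/2}.$$
Thus $D(t)^{2\alpha}\le C_{\eta,\kappa}e(t)$ at those times, and
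$$\int_0^{t_n}|\gamma_n|^{2\alpha}\le\eta^{2\alpha}+C_{\eta,\kappa}\int_0^1e=\eta^{2\alpha}+o(1).$$
It follows that $t_n=1$ for large $n$. Since $\eta$ is arbitrary, (3.6) holds.

Finally, (3.9) now gives $\sup_{t\le1}\mathbb P(|\hat X_t|\le3)=O(r^\beta)$. Take a smooth $\theta$ with $\mathbf 1_{[-2,2]}\le\theta\le\mathbf 1_{[-3,3]}$, and apply Itô's formula up to the minimum of $1$ and the hitting time of $[-2,2]$. The probability in (3.7) is at most
$$\mathbb E\theta(\hat X_0)+C\int_0^1D(t)^{2\alpha}\,\mathbb P(|\hat X_t|\le3)\,dt=O(r^\beta).\qquad\square$$

## 4. Pathwise uniqueness

The theorem of Bass, Burdzy and Chen enters through the following lemma.

**Lemma 4.1.** *For each $\eta>0$ there is $\delta=\delta(\eta,\alpha,K)>0$ with the following property. Let $t_0\le1$. Suppose that (1.3) holds on $[0,t_0]$, together with*
$$|a(t,x)-a(t,y)|\le\delta|x-y|^{1/2},\qquad |b|\le\delta,\qquad\int_0^{t_0}|g|^{2\alpha}\le\delta.$$
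*If $X,Y$ are non-sticky solutions on $[0,t_0]$ with the same filtration, the same $W$ and the same starting point in $[-2,2]$, then $\mathbb E|X_{t_0}-Y_{t_0}|\le\eta$.*

*Proof.* Suppose there are counterexamples with $\delta_n\to0$. Make the deterministic time change with clock $\int_0^ta_n(s,0)^2ds$. We obtain pairs $(X^n,Y^n)$ on intervals $[0,T_n]$, with $T_n\le K^2$ and $\mathbb E|X^n_{T_n}-Y^n_{T_n}|>\eta$. The new coefficients satisfy (1.3) with constant $K^3$. Moreover $a_n\to1$ locally uniformly, $b_n\to0$ uniformly, and $\int_0^{T_n}|g_n|^{2\alpha}\to0$. We may assume that the starting points converge and that $T_n\to T_*$.

Let $T<T_*$. By Lemma 2.2, every limit on $[0,T]$ is a pair of non-sticky solutions of (1.1) with a common Brownian motion and starting point. This pair can be prolonged beyond $T$ using the strong solutions of [4], whose joint law depends continuously on the starting points by Lemma 2.2 and uniqueness. By [4, Theorem 1.2], the two limits coincide.

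Hence $\mathbb E|X^n_T-Y^n_T|\to0$, by (2.1). The increment of $X^n-Y^n$ over $[T,T_n]$ has second moment at most $C(T_*-T)+o(1)$. Letting $T\uparrow T_*$, or taking $T=0$ if $T_*=0$, gives a contradiction. $\square$

*Proof of Theorem 1.2.*

*Part 1 (The local time of the difference).* Let $X,Y$ be non-sticky solutions with the same filtration, Brownian motion and starting point. Let $Z=X-Y$. Let $L^y$ be its local time, taken right continuous in $y$ as in [19, Chapter VI], and write $L=L^0$. We prove that $L_T=0$ for every $T$. The functions $F_r,e_r$ refer to $X$.

*Step 1.* We first show that $\mathbb EL_t$ is absolutely continuous in $t$, and that $dL$ is carried by the times when $X$ is on the curve. For $z>0$ put
$$A^z_t=\frac1z\int_0^t\mathbf 1_{\{z<Z\le2z\}}\,d\langle Z\rangle=\frac1z\int_z^{2z}L_t^y\,dy,$$
and write $\mathbb EA^z_t=\int_0^t\lambda_z$. As $z\to0$, almost surely $A_t^z\to L_t$ for all $t$. Tanaka's formula and (2.1) show that $A_T^z$ is bounded in $L^2(\mathbb P)$.

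For $z<x-y\le2z$ we have
$$\frac{(\sigma(x)-\sigma(y))^2}z\le C|x-g|^{2\alpha}+C\sum_{j\ge0}2^{-j}(2^jz)^{-\beta}\mathbf 1_{\{|x-g|\le2^jz\}}.\tag{4.1}$$
The first term accounts for the increment of $a$. For the second, the squared increment of $|\cdot-g|^\alpha$ is at most $Cz^{2\alpha}$ if $|x-g|\le4z$, and at most $Cz^2|x-g|^{2\alpha-2}$ otherwise. Consequently,
$$\lambda_z(t)\le C\,\mathbb E\big[|X_t-g(t)|^{2\alpha};\,z<Z_t\le2z\big]+C\sum_{j\ge0}2^{-j}F_{2^jz}(t).\tag{4.2}$$
The first term tends to $0$ in $L^1(0,T)$ by dominated convergence. The second is bounded in $L^2(0,T)$ by Corollary 3.2. So $\lambda_z$ is uniformly integrable along any sequence $z\to0$. Its integrals over intervals converge, and hence it converges weakly in $L^1$ to a function $\lambda\ge0$ with $\mathbb EL_t=\int_0^t\lambda$.

Multiplying (4.1) by $|x-g|\wedge1$ gives in the same way
$$\mathbb E\int_0^T(|X_t-g(t)|\wedge1)\,dA^z_t\le o(1)+C\sum_{j\ge0}2^{-j}(2^jz\wedge1)\to0.$$
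Therefore, for every bounded Lipschitz $\varphi$ and every interval $J\subset[0,T]$,
$$\mathbb E\int_J\varphi(X_t)\,dL_t=\lim_{z\to0}\mathbb E\int_J\varphi(X_t)\,dA^z_t=\int_J\varphi(g(t))\lambda(t)\,dt.\tag{4.3}$$

*Step 2.* Suppose that $\Lambda=\{t<T:\lambda(t)>0\}$ has positive measure. We find a time in $\Lambda$ to which Lemma 3.3 applies.

If $\int_\Lambda F_r\to0$ as $r\to0$, then (4.2) would give $\int_\Lambda\lambda=0$. So there are $r_n\to0$ with $\inf_n\int_\Lambda F_{r_n}>0$. By Corollary 3.2 on $[0,T+1]$, the second expression in (3.5) tends to $0$ in $L^1((0,T),ds)$. Pass to a subsequence along which it tends to $0$ almost everywhere.

The sequence $F_{r_n}(s)$ has a limit point in $(0,\infty)$ for a set of $s\in\Lambda$ of positive measure. Otherwise $\int_\Lambda F_{r_n}\mathbf 1_{\{F_{r_n}\le M\}}\to0$ for every $M$. Since $\int_0^TF_{r_n}\mathbf 1_{\{F_{r_n}>M\}}\le C/M$, this would contradict the choice of $r_n$.

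We may therefore fix a Lebesgue point $s\in\Lambda$ of $\lambda$ and a further subsequence for which (3.5) holds.

*Step 3.* Let $J_n=[s,s+\tau_n]$, and let $\theta$ be Lipschitz with $\mathbf 1_{[-1,1]}\le\theta\le\mathbf 1_{[-2,2]}$. By (4.3), (3.6) and the Lebesgue point property,
$$\mathbb E\int_{J_n}\theta\Big(\frac{X_t-g(s)}{r_n}\Big)dL_t=(\lambda(s)+o(1))\tau_n.\tag{4.4}$$
Let
$$S_n=\inf\{t\ge s:X_t=Y_t,\ |X_t-g(s)|\le2r_n\}.$$
The measure $dL$ is carried by $\{Z=0\}$. By Tanaka's formula, the left side of (4.4) is thus at most
$$\mathbb E\big[|Z_{s+\tau_n}|+2K\tau_n;\ S_n\le s+\tau_n\big].\tag{4.5}$$

Work on the canonical space of $(X,Y,W)$. Under a regular conditional law given $\mathcal F_{S_n}$, the shifted processes are again non-sticky solutions with a common Brownian motion; compare [4, Remark 2.1]. Center space at $g(s)$, divide space by $r_n$, and divide time by $\tau_n=r_n^{2-2\alpha}$.

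The rescaled solutions have a common starting point in $[-2,2]$. Their drift is bounded by $Kr_n^\beta$, the Hölder constant of $a$ is at most $Kr_n^{1/2}$, and their curve is a shifted piece of $\gamma_n$. By (3.6) and Lemma 4.1, there are numbers $\eta_n\to0$ such that
$$\mathbb E\big[|Z_{s+\tau_n}|\mid\mathcal F_{S_n}\big]\le\eta_nr_n\qquad\text{on }\{S_n\le s+\tau_n\}.$$
By (3.7), expression (4.5) is at most
$$(\eta_nr_n+2K\tau_n)\,O(r_n^\beta)=o(\tau_n).$$
This contradicts (4.4). Hence $\lambda=0$ almost everywhere, and $L_T=0$.

*Part 2 (Uniqueness in one filtration).* We use the maximum of two solutions, as in Le Gall [15]. Since $L=0$, Tanaka's formula shows that $X\vee Y=Y+Z^+$ solves (1.2). It is non-sticky, because at each time it equals $X$ or $Y$. Lemma 2.3 gives $\mathbb E(X_t\vee Y_t)=\mathbb EX_t=\mathbb EY_t$. So $X_t=Y_t$ a.s. for each $t$, and the two continuous processes are indistinguishable.

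*Part 3 (Strong existence and different filtrations).* Given $W$, let $X^n$ be the strong solutions of the approximating equations described after Lemma 2.2. By that lemma and Part 2, every joint limit law of two subsequences is carried by the diagonal. By the criterion of Gyöngy and Krylov [12, Lemma 1.1], this property and tightness imply that $X^n$ converges in probability. The limit is a strong non-sticky solution.

This solution is adapted to every augmented filtration in which $W$ is a Brownian motion. By Part 2, it equals every non-sticky solution driven by $W$. $\square$

## 5. Solutions that stick to the curve

*Proof of Theorem 1.3(a).* Let $X$ be any solution and $X'$ an independent copy. The function $\Gamma(t)=\mathbb EL^0_t(X-X')$ is finite and nondecreasing, so it has a finite derivative almost everywhere. Let $s$ be such a time, and suppose that $A=\{X_s=g(s)\}$ has positive probability. It suffices to show that (1.4) fails at $s$. Constants below may depend on $s$ and $\mathbb P(A)$, but not on the small parameter $\tau$.

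Let $A'=\{X'_s=g(s)\}$. Tanaka's formula gives
$$\mathbb E\big[|X_{s+\tau}-X'_{s+\tau}|;\,A\cap A'\big]\le\Gamma(s+\tau)-\Gamma(s)+2K\tau\le C\tau.$$
Given $A\cap A'$, the martingale $M_t=\int_s^t\sigma(X)\,dW$ and its copy are independent and centered. Jensen's inequality yields $\mathbb E[|M_{s+\tau}|\mid A]\le C\tau$. By the weak $L^1$ inequalities for the maximal function and the square function, there is an event of positive probability on which
$$\sup_{s\le t\le s+\tau}|X_t-g(s)|\le C\tau,\qquad\langle M\rangle_{s+\tau}\le C\tau^2.$$
On this event,
$$\int_s^{s+\tau}|g(t)-g(s)|^{2\alpha}dt\le\int_s^{s+\tau}\big(|g(t)-X_t|^{2\alpha}+|X_t-g(s)|^{2\alpha}\big)dt\le C\tau^2+C\tau^{1+2\alpha}.$$
The left side is deterministic, so (1.4) fails at $s$. $\square$

For part (b) we need to know that the solution can approach the curve at a prescribed time.

**Lemma 5.1.** *If $X$ is non-sticky and $s>0$, then the law of $X_s$ has full support.*

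*Proof.* Fix $y\in\mathbb R$ and $\eta>0$. Given $M,\delta>0$, Girsanov's theorem with a bounded integrand gives a measure $\mathbb Q$, equivalent to $\mathbb P$ on $\mathcal F_s$, under which the drift is
$$b-M\operatorname{sgn}(x-y)\mathbf 1_{\{|x-g|>\delta\}}.$$
Itô's formula for $(X-y)^2$ and Gronwall's inequality give, uniformly in $M$ and $\delta$,
$$\sup_{t\le s}\mathbb E_{\mathbb Q}(X_t-y)^2+M\,\mathbb E_{\mathbb Q}\int_0^s|X_t-y|\mathbf 1_{\{|X_t-g(t)|>\delta\}}dt\le C_y.$$
Let $G_t=\{|X_t-y|\le\eta/2\}$. The same formula gives $\varepsilon\in(0,s)$, independent of $M$ and $\delta$, such that
$$\mathbb E_{\mathbb Q}[(X_s-y)^2;G_t]\le\eta^2/2\qquad\text{for }t\in[s-\varepsilon,s].$$
Using also (2.4), we have
$$\int_0^s\mathbb Q(G_t^c)\,dt\le\frac{2C_y}{M\eta}+C_M\delta^{\beta/2}.$$
Choose $M$ large and then $\delta$ small, so that $\mathbb Q(G_t)\ge3/4$ for some $t\in[s-\varepsilon,s]$. Chebyshev's inequality gives $\mathbb Q(|X_s-y|<\eta)\ge1/4$. $\square$

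*Proof of Theorem 1.3(b).* Subtracting $\int_0^tb(s,g(s))\,ds$ from both $X$ and $g$, we may assume that $b(t,g(t))=0$. Choose $s>0$ in the interior of the given interval such that the variation function of $g$ has a finite derivative at $s$. For small $\tau$, the variation of $g$ on $J=[s,s+\tau]$ is at most $C\tau$. Constants in this proof are independent of $\tau$ and $n$.

Divide $J$ into $n$ equal intervals. On each of them let $g_n$ be the value of $g$ at the left endpoint, and let $g_n=g$ off $J$. Put $b_n=b\,\mathbf 1_{\{x\ne g_n(t)\}}$.

Construct a solution $X^n$ with coefficients $(a,b_n,g_n)$ as follows. Off $J$, run the non-sticky solution. On each subinterval of $J$, run the non-sticky solution until it reaches the level $g_n$, and keep it there until the subinterval ends. These concatenations are legitimate because, by Lemma 2.2 and Theorem 1.2, the law of the non-sticky solution is continuous in its starting point.

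Condition on $X^n_s=x$, where $|x-g(s)|<\tau$. On each subinterval $X^n-g_n$ does not change sign. The expectation of its absolute value can therefore grow only through the drift and the jumps of $g_n$. Hence
$$\sup_{t\in J}\mathbb E|X^n_t-g_n(t)|+\mathbb E|X^n_{s+\tau}-x|\le C\tau.$$
By (2.3) and (2.4) on $J$, the expected time with $0<|X^n-g_n|\le\sqrt\tau$ is at most $C\tau^{1+\beta/4}$. By Markov's inequality, the expected time with $|X^n-g_n|>\sqrt\tau$ is at most $C\tau^{3/2}$. Fix $\tau$ so small that the sum is less than $\tau/2$. Removing the conditioning, we obtain
$$\mathbb E\int_J\mathbf 1_{\{X^n_t=g_n(t)\}}dt\ge\frac\tau2\,\mathbb P(|X^n_s-g(s)|<\tau).$$
The right side is independent of $n$, and it is positive by Lemma 5.1.

By Lemma 2.2(ii), a subsequence converges in law to a solution $X$ of (1.2). Since $g_n\to g$ almost everywhere, in a Skorokhod representation we have $\mathbf 1_{\{X_t=g(t)\}}\ge\limsup_n\mathbf 1_{\{X_t^n=g_n(t)\}}$ for almost every $(t,\omega)$. The reverse Fatou lemma shows that $X$ is sticky. $\square$

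*Proof of Corollary 1.4.* The case of bounded variation is Theorem 1.3(b). In the other case, by stationarity of increments and Fubini's theorem, it suffices to check that $h$ satisfies (1.4) at $s=0$ almost surely.

In the Gaussian case, write
$$\mathbb Eh(t)^2=c_0t^2+\int|e^{it\xi}-1|^2\,\nu(d\xi),$$
where $\nu$ is the spectral measure. If $\int\xi^2d\nu<\infty$, then $\mathbb E|h(t)|\le Ct$, and the paths have locally finite expected variation. So this integral is infinite, and Fatou's lemma gives $t^{-2}\mathbb Eh(t)^2\to\infty$ as $t\to0$. Thus $|h(t)|/t\to\infty$ in probability. The ratio in (1.4) then also tends to infinity in probability, which suffices.

In the Lévy case, Rogozin's theorem states that unbounded variation implies $\limsup_{t\downarrow0}|h(t)|/t=\infty$ a.s. [20, Theorem 47.1]. Suppose that (1.4) fails at $0$ with positive probability. By the zero-one law it fails almost surely. So for some $C,\varepsilon>0$, the set of paths
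$$G=\Big\{h:\int_0^\tau|h|^{2\alpha}\le C\tau^{1+2\alpha}\text{ for all }\tau\le2\varepsilon\Big\}$$
has probability at least $3/4$.

Given $M$, choose $\varepsilon'>0$ so that $S=\inf\{t\ge\varepsilon':|h(t)|\ge Mt\}$ is at most $\varepsilon$ with probability at least $3/4$. By the strong Markov property, with positive probability $S\le\varepsilon$ and both $h$ and $h(S+\cdot)-h(S)$ belong to $G$. On that event,
$$M^{2\alpha}S^{1+2\alpha}\le\int_S^{2S}\big(|h(t)|^{2\alpha}+|h(t)-h(S)|^{2\alpha}\big)dt\le5CS^{1+2\alpha}.$$
This is impossible for large $M$. $\square$
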